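\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{^\top}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\gF}{\nabla\mathbf{f}}
\newcommand{\xs}{x^\star}
\newcommand{\tx}{\tilde x}
\newcommand{\tu}{\tilde u}
\newcommand{\hu}{\hat u}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fin}{\hfill$\square$}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\CDT/{{\scshape Continuous Damped Tracking}}
\def\TDT/{{\scshape Time-Triggered Damped Tracking}}
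\def\EDT/{{\scshape Event-Triggered Damped Tracking}}
\allowdisplaybreaks

\begin{document}
\title{Triggered Damped Tracking for Accelerated\\ Asynchronous Distributed Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper introduces \EDT/, an asynchronous algorithm for smooth and strongly convex consensus optimization. Each agent $i$ chooses an arbitrary time scale $T_i>0$ and broadcasts according to a test on its own variables. The test involves no information about the costs or the network. We prove that consecutive broadcasts of agent $i$ are always more than $T_i/4$ apart, and that the estimates converge exponentially for every value of a common gain. With a tuned gain the rate is $\frac1{20}\sqrt{\sigma/\kappa}$. Here $\kappa$ is the condition number of the costs, and $\sigma$ is the algebraic connectivity of the graph after the weight of each edge $\{i,j\}$ is divided by $\max\{T_i,T_j\}^2$. The rate is thus accelerated with respect to both the costs and the network, and it depends on local time scales rather than on the slowest one. It is unchanged under heterogeneous time-varying delays, and when messages are quantized to a constant number of bits per coordinate on average. For equal delays on a path, it matches the lower bound up to a numerical factor. With one slow agent among $N$, it can exceed the best rate of round-based methods by a factor of order $N$.
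\end{abstract}

\section{Introduction}

Networks of sensors, robots and learning devices often have to minimize a sum of private costs by exchanging messages with neighbors only. Communication is usually the scarce resource, and different devices can afford it at very different frequencies. One would like each device to transmit at its own pace, without giving up the speed of the best synchronous algorithms.

A first line of research runs a continuous-time algorithm, such as the proportional-integral flows of~\cite{wang,kia}, and communicates only at triggering events. The distributed trigger of~\cite{kia} gives convergence to a neighborhood of the solution. In~\cite{du,yi}, dynamic triggers give exact exponential convergence and exclude the Zeno behavior, and~\cite{xu} treats nonconvex costs. A fully distributed trigger is derived from passivity in~\cite{lisu}. Paper~\cite{liyu} enforces a minimum inter-event time, whose admissible value depends on global constants and shrinks as the costs become ill conditioned. For average consensus,~\cite{berneburg} lets each agent design its own minimum inter-event time. Our starting point is the work of Carnevale, Notarnicola, Marconi and Notarstefano~\cite{cnmn}. They show that an asynchronous triggered version of gradient tracking converges exponentially without Zeno behavior, provided that two parameters satisfy bounds depending on the whole problem. They give neither a uniform lower bound on the inter-event times nor a count of the messages needed for a given accuracy. The need for such a count is pointed out in~\cite{liu}.

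A second line of research seeks optimal rates. If $\kappa$ and $\chi$ are the condition numbers of the costs and of the Laplacian, then order $\sqrt{\kappa\chi}\ln(1/\epsilon)$ synchronous rounds are necessary and sufficient in the worst case~\cite{scaman,kovalev}. The recent stochastic extensions~\cite{sun,kluger} are also organized in rounds, as is the event-based ADMM of~\cite{er}. Acceleration without rounds is achieved in~\cite{continuized,dadao}, in expectation, for Poisson activation times and instantaneous communication. Even, Hendrikx and Massouli\'e~\cite{even} allow heterogeneous delays and obtain an \emph{asynchronous speedup}: their rate is governed by a Laplacian weighted by local delays. That rate is not accelerated, and the authors of~\cite{dadao} note that it is unclear how to carry delays over to their accelerated method.

The main contribution of this paper is a deterministic event-triggered algorithm that has an accelerated rate, the asynchronous speedup, and minimum inter-event times prescribed by the agents themselves (Theorems~\ref{th:event} and~\ref{th:robust}). To our knowledge, it is the first event-triggered scheme without common rounds that needs only $O(\sqrt{\kappa\chi}\ln(1/\epsilon))$ broadcasts per agent, and the first accelerated scheme whose rate is governed by a delay-weighted Laplacian. The problem class is that of~\cite{cnmn}. The dynamics are different, and we show that the flow of~\cite{cnmn} cannot reach the accelerated rate.

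Several ingredients of the design are known. Filtered copies of the state are used to damp saddle-point flows in~\cite{holding,yamashita}. Acceleration by balancing primal and dual gains appears in~\cite{cp}. Storing a communication error and sending it later is the error feedback of~\cite{seide,stich}, and finite-bit coding of differences is studied in~\cite{lin,michelusi}. Dynamic thresholds come from~\cite{girard}, and bounding inter-event times through a ratio of norms comes from~\cite{tabuada}. The new observation is that, with error feedback, the whole sampling error of an agent is dominated by the energy dissipated in that agent's own filter. No part of the strong convexity has to be spent on it.

Section~\ref{sec:setup} states the problem. Section~\ref{sec:cont} introduces the continuous algorithm and Section~\ref{sec:trig} its triggered versions. Section~\ref{sec:robust} deals with delays, quantization and inexact gradients, and Section~\ref{sec:opt} with optimality. All the numbered results are proved in the Appendix.

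\paragraph*{Notation}
We write $\col(\cdot)$ for vertical stacking and $\1:=1_N\otimes I_d$, where $1_N$ is the vector of $N$ ones. We set $\Pi:=I-\frac1N\1\1\T$. For a symmetric positive semidefinite $A$, we set $\norm{y}_A^2:=y\T Ay$, and we denote by $A^\dagger$ its pseudoinverse and by $\lambda_2(A)$ its second smallest eigenvalue. Signals are right-continuous, and $y(t^-)$ is the left limit.

\section{Problem Set-up and Preliminaries}\label{sec:setup}

\subsection{Costs, Network and Time Scales}

A group of $N\ge2$ agents has to solve
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}\ \sum_{i=1}^N f_i(x),
\end{equation}
where $f_i$ is private to agent $i$. The agents communicate over a graph in which agent $i$ has neighbor set $\NN_i$, with $i\notin\NN_i$.

\begin{assumption}\label{as:sc}
Every $f_i$ is $\alpha$-strongly convex, with $\alpha>0$.\fin
\end{assumption}
\begin{assumption}\label{as:sm}
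Every $f_i$ is differentiable and $\nabla f_i$ is $\beta$-Lipschitz.\fin
\end{assumption}
\begin{assumption}\label{as:net}
The graph is connected and undirected. Its edges carry weights $w_{ij}=w_{ji}>0$ with $\sum_{j\in\NN_i}w_{ij}\le\frac12$ for all $i$.\fin
\end{assumption}

The bound on the weights is a normalization, met by the local rule $w_{ij}=1/(2\max\{|\NN_i|,|\NN_j|\})$. We denote by $\xs$ the solution of~\eqref{eq:problem}, and set $\kappa:=\beta/\alpha$ and $\gF(x):=\col(\nabla f_1(x_1),\dots,\nabla f_N(x_N))$.

Each agent picks a time scale $T_i>0$, known to its neighbors. Let $T_{ij}:=\max\{T_i,T_j\}$. We denote by $\cL$, $\cC$ and $\cK$ the $N\times N$ Laplacians with edge weights
\[
w_{ij},\qquad w_{ij}/T_{ij},\qquad w_{ij}/T_{ij}^2,
\]
respectively, and by $L$, $C$, $K$ their Kronecker products with $I_d$. The network enters our rates through
\[
\sigma:=\lambda_2(\cK)>0 .
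\]

\subsection{Triggered Gradient Tracking}

The continuous gradient tracking of~\cite{cnmn} is
\begin{equation}\label{eq:gt}
\dot x=-Lx-z-\gamma\gF(x),\qquad \dot z=-L\big(z+\gamma\gF(x)\big),\qquad \1\T z(0)=0,
\end{equation}
with $\gamma=1$; other gains $\gamma>0$ amount to rescaling the costs. In the asynchronous version, the terms multiplied by $L$ are replaced by their last broadcast values. Agent $i$ broadcasts when its sampling error exceeds $\lambda\norm{z_i+\nabla f_i(x_i)}+|\xi_i(0)|\exp(-\nu t)$. The main theorem of~\cite{cnmn} states that, for $\lambda$ small enough and $\nu$ large enough, the estimates converge exponentially to $\xs$ and the events do not accumulate in finite time.

\section{\CDT/}\label{sec:cont}

\subsection{From Gradient Tracking to Damped Tracking}

As observed in~\cite{cnmn}, up to a sign, the variable $p=z-Lx$ turns~\eqref{eq:gt} into
\[
\dot x=-2Lx-p-\gamma\gF(x),\qquad \dot p=L^2x .
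\]
The square in the integral gain limits the speed. To see this, let $d=2$, let every $f_i$ be quadratic with Hessian $\diag(\alpha,\beta)$, and put $\ell:=\lambda_2(\cL)$. The average error in the first coordinate decays at rate $\gamma\alpha$. The second coordinate has a mode with characteristic polynomial $s^2+(2\ell+\gamma\beta)s+\ell^2$. Its roots are real and one has modulus at least $\gamma\beta$, so the other has modulus at most $\ell^2/(\gamma\beta)$. Hence, for every gain, the rate of~\eqref{eq:gt} is at most
\begin{equation}\label{eq:gtrate}
\min\{\gamma\alpha,\ \ell^2/(\gamma\beta)\}\le \ell/\sqrt\kappa .
\end{equation}

We make two changes. First, we use the Laplacian $K$ as the integral gain. This replaces $\ell$ by $\sqrt\ell$ when the time scales are equal, but produces lightly damped oscillations that sampling errors could excite. Second, we attach to each estimate $x_i$ a filtered copy $u_i$, which acts as a damper. It dissipates energy whenever $x_i\neq u_i$, and this dissipation will pay for the sampling errors.

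\subsection{Algorithm Definition and Convergence}

Given a common gain $\gamma>0$, \CDT/ is
\begin{subequations}\label{eq:cont}
\begin{align}
\dot x_i&=-\gamma\nabla f_i(x_i)-z_i-\frac2{T_i}(x_i-u_i)-\sum_{j\in\NN_i}\frac{w_{ij}}{T_{ij}}(u_i-u_j),\\
T_i\dot u_i&=x_i-u_i,\\
\dot z_i&=\sum_{j\in\NN_i}\frac{w_{ij}}{T_{ij}^2}(x_i-x_j).
\end{align}
\end{subequations}
Throughout the paper $x(0)$ is arbitrary and
\begin{equation}\label{eq:init}
u(0)=x(0),\qquad \1\T z(0)=0;
\end{equation}
for instance, $z(0)=0$. All our estimates use the constants
\begin{equation}\label{eq:rho}
\rho:=\frac1{20}\min\Big\{\gamma\alpha,\frac{\sigma}{\gamma\beta}\Big\},\qquad
M_0^2:=5\norm{x(0)-\1\xs}^2+\frac2\sigma\norm{z(0)+\gamma\gF(\1\xs)}^2 .
\end{equation}

\begin{theorem}\label{th:cont}
Under Assumptions~\ref{as:sc}--\ref{as:net}, for all $\gamma>0$ and all $T_1,\dots,T_N>0$, the solution of~\eqref{eq:cont}--\eqref{eq:init} satisfies $\norm{x(t)-\1\xs}\le M_0\exp(-\rho t)$ for all $t\ge0$.\fin
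\end{theorem}
The proof is given in Appendix~\ref{ap:cont}.

The rate is largest for $\gamma=\gamma^\star$, where
\begin{equation}\label{eq:star}
\gamma^\star:=\sqrt{\frac{\sigma}{\alpha\beta}}\qquad\text{gives}\qquad\rho=\frac1{20}\sqrt{\frac\sigma\kappa}.
\end{equation}
For $T_i\equiv1$ this is $\frac1{20}\sqrt{\ell/\kappa}$, to be compared with~\eqref{eq:gtrate}. A gain that misses $\gamma^\star$ by a factor $c\geq 1$ divides $\rho$ by $c$.

\section{Triggered Damped Tracking}\label{sec:trig}

We now let agent $i$ transmit only at instants $0=t_i^0<t_i^1<\cdots$. Let $\hu_i$ be the last broadcast value of $u_i$. Between broadcasts, each agent integrates
\begin{subequations}\label{eq:flow}
\begin{align}
\dot x_i&=-\gamma\nabla f_i(x_i)-z_i-\frac2{T_i}(x_i-u_i)-\sum_{j\in\NN_i}\frac{w_{ij}}{T_{ij}}(\hu_i-\hu_j),\label{eq:fx}\\
T_i\dot u_i&=x_i-u_i,\\
\dot z_i&=\sum_{j\in\NN_i}\frac{w_{ij}}{T_{ij}^2}(\hu_i-\hu_j),\label{eq:fz}\\
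T_i\dot b_i&=x_i-\hu_i,
\end{align}
\end{subequations}
starting from~\eqref{eq:init}, $\hu(0)=u(0)$ and $b(0)=0$. The \emph{backlog} $b_i$ records what the integrators have missed by using $\hu_i$ instead of $x_i$. At time $t_i^k$, agent $i$ sends the pair $(u_i,b_i)$ to all its neighbors, and the following updates take place:
\begin{equation}\label{eq:jump}
z_j\leftarrow z_j+\cK_{ji}T_ib_i\quad(j\in\NN_i\cup\{i\}),\qquad \hu_i\leftarrow u_i,\qquad b_i\leftarrow0 .
\end{equation}
Updates caused by different agents commute, so simultaneous broadcasts are allowed. We use the shorthands
\[
h_i:=x_i-u_i,\qquad a_i:=u_i-\hu_i,\qquad e_i:=\col(a_i,b_i).
\]
The error $e_i$ is reset to zero by the broadcasts of agent $i$. In between, whatever the other agents do, it is continuous and obeys
\begin{equation}\label{eq:e}
T_i\dot a_i=h_i,\qquad T_i\dot b_i=a_i+h_i .
\end{equation}

\subsection{\TDT/}

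In the first protocol the instants are arbitrary, subject to a local bound on their spacing. No common period is needed.

\begin{theorem}\label{th:time}
Let Assumptions~\ref{as:sc}--\ref{as:net} hold, and let $\gamma,T_1,\dots,T_N>0$. Suppose that, for every $i$, we have $t_i^k\to\infty$ and $t_i^{k+1}-t_i^k\le T_i/4$ for all $k$. Then the solution of~\eqref{eq:flow}--\eqref{eq:jump} satisfies $\norm{x(t)-\1\xs}\le M_0\exp(-\rho t)$ for all $t\ge0$.\fin
\end{theorem}
The proof is given in Appendix~\ref{ap:time}.

\subsection{\EDT/}

In the second protocol, agent $i$ keeps a scalar $\xi_i$ that measures the energy recently dissipated in its damper,
\begin{equation}\label{eq:xi}
T_i\dot\xi_i=-3\xi_i+\norm{h_i}^2,
\end{equation}
and stays silent until its error reaches this level:
\begin{equation}\label{eq:trigger}
t_i^{k+1}:=\inf\big\{t>t_i^k:\ \norm{e_i(t^-)}^2\ge\xi_i(t)\big\},
\end{equation}
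with $\inf\emptyset=\infty$. Let $M^2:=M_0^2+2\sum_i\xi_i(0)$. The following is our main result.

\begin{theorem}\label{th:event}
Let Assumptions~\ref{as:sc}--\ref{as:net} hold. Take any $\gamma>0$, any $T_i>0$ and any $\xi_i(0)>0$. Then~\eqref{eq:flow}--\eqref{eq:jump} with the protocol~\eqref{eq:xi}--\eqref{eq:trigger} has a unique solution on $[0,\infty)$, and:
\begin{enumerate}
\item[(i)] consecutive broadcasts of agent $i$ are more than $T_i/4$ apart;
\item[(ii)] $\norm{x(t)-\1\xs}\le M\exp(-\rho t)$ for all $t\ge0$;
\item[(iii)] if $\gamma=\gamma^\star$ and $0<\epsilon<M$, then $\norm{x(t)-\1\xs}\le\epsilon$ for all $t\ge t_\epsilon:=20\sqrt{\kappa/\sigma}\,\ln(M/\epsilon)$, and the number of broadcasts of agent $i$ in $(0,t_\epsilon]$ is at most
\[
\frac{80}{T_i}\sqrt{\frac\kappa\sigma}\,\ln\frac M\epsilon .
\]
\end{enumerate}
\end{theorem}
The proof is given in Appendix~\ref{ap:event}.

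In contrast with~\cite{cnmn}, no parameter has to be small or large enough, and the absence of Zeno behavior is strengthened to a bound that is independent of the costs, the graph and the initial state. Global information is used only to choose the best gain. If all the $T_i$ are equal, the count in (iii) is $80\sqrt{\kappa/\lambda_2(\cL)}\ln(M/\epsilon)$. When the largest weighted degree is $\frac12$, the largest eigenvalue of $\cL$ lies in $[\frac12,1]$. The count is then $O(\sqrt{\kappa\chi}\ln(M/\epsilon))$, like the number of rounds of the optimal synchronous methods~\cite{scaman,kovalev}.

\section{Robustness Against Delays and Inexact Data}\label{sec:robust}

We next allow three imperfections at once. Agent $i$ integrates~\eqref{eq:fx}--\eqref{eq:fz} and~\eqref{eq:xi}. It keeps $e_i=\col(a_i,b_i)$ as a state governed by~\eqref{eq:e}, with $e_i(0)=0$, and it triggers by~\eqref{eq:trigger}. The rules for $k\ge1$ below replace~\eqref{eq:jump}.

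\emph{Inexact gradients.} In~\eqref{eq:fx}, $\nabla f_i(x_i)$ is replaced by $\nabla f_i(x_i)+v_i(t)$. The signal $v=\col(v_1,\dots,v_N)$ is measurable, and $\norm v_\infty:=\sup_t\norm{v(t)}<\infty$.

\emph{Inexact messages.} At $t_i^k$, agent $i$ sends any vector $e_i^k=\col(a_i^k,b_i^k)$ such that
\begin{equation}\label{eq:quant}
\norm{e_i^k-e_i((t_i^k)^-)}\le\tfrac12\norm{e_i((t_i^k)^-)},
\end{equation}
and sets $e_i\leftarrow e_i-e_i^k$.

\emph{Delays.} The message takes effect at an arbitrary time $\tau_i^k\in[t_i^k,\,t_i^k+T_i/16]$, through
\begin{equation}\label{eq:djump}
z_j\leftarrow z_j+\cK_{ji}\big(T_ib_i^k+(\tau_i^k-t_i^k)a_i^k\big)\quad(j\in\NN_i\cup\{i\}),\qquad \hu_i\leftarrow\hu_i+a_i^k .
\end{equation}

The time $\tau_i^k$ is common to agent $i$ and its neighbors, and they must know the age $\tau_i^k-t_i^k$. With time stamps on a shared clock, this covers unknown delays that vary with the link and with time. If the delays of agent $i$ are at most $\delta_i$, one takes $T_i\ge16\delta_i$ and holds each message until $t_i^k+\delta_i$. The same holding device is used in~\cite{even}.

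\begin{theorem}\label{th:robust}
Under the hypotheses of Theorem~\ref{th:event}, the solution of the scheme above exists on $[0,\infty)$, and:
\begin{enumerate}
\item[(i)] consecutive broadcasts of agent $i$ are more than $T_i/6$ apart, for every $v$;
\item[(ii)] $\norm{x(t)-\1\xs}\le M\exp(-\rho t)+2\gamma\norm v_\infty/\rho$ for all $t\ge0$;
\item[(iii)] if $v=0$, $x(0)=z(0)=0$ and all $\xi_i(0)=1$, there is an explicit encoding satisfying~\eqref{eq:quant} with which agent $i$ broadcasts at most $(54d+23)\,t/T_i+\log_2M$ bits in $[0,t]$.\fin
\end{enumerate}
\end{theorem}
The proof is given in Appendix~\ref{ap:robust}.

For equal time scales and $\gamma=\gamma^\star$, accuracy $\epsilon\le 1$ therefore costs $O\big(d\sqrt{\kappa/\lambda_2(\cL)}\ln(M/\epsilon)\big)$ bits per agent, with no further logarithmic factor. Strong convexity of the individual costs can also be dropped.

\begin{proposition}\label{pr:sum}
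Replace Assumption~\ref{as:sc} by the condition that every $f_i$ is convex and $\frac1N\sum_if_i$ is $\bar\alpha$-strongly convex. Then Theorems~\ref{th:cont}, \ref{th:time}, \ref{th:event}(i)--(ii) and~\ref{th:robust} hold with $\gamma\alpha$ in~\eqref{eq:rho} replaced by $\min\{\gamma\bar\alpha/4,\ \bar\alpha\lambda_2(\cC)/(12\beta)\}$.\fin
\end{proposition}
The proof is given in Appendix~\ref{ap:sum}.

\section{Optimality and Comparisons}\label{sec:opt}

\subsection{Equal Delays}

Let $F_m\subseteq\R^d$ be the span of the first $m$ coordinate vectors, with $F_0=\{0\}$. Call an algorithm \emph{zero-respecting} if the following holds for all $i$, $t$ and $m$. Whenever $\nabla f_i(F_m)\subseteq F_m$ and all vectors received by agent $i$ up to time $t$ lie in $F_m$, so do its estimates and the vectors it sends up to time $t$. This places no limit on local computation. Our algorithms, started at $x(0)=z(0)=0$ with exact gradients and messages, are zero-respecting. The next statement adapts the lower bounds of~\cite{arjevani,scaman} to this model; the construction is theirs.

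\begin{proposition}\label{pr:lower}
Consider a path of $N=3n$ agents on which every message needs time at least $\delta>0$ to cross an edge. Let $\beta>\alpha>0$, $t\ge0$ and $d\ge2+6t/(N\delta)$. There are costs satisfying Assumptions~\ref{as:sc} and~\ref{as:sm}, with $\xs\neq0$, for which every zero-respecting algorithm has, for all $i$,
\[
\norm{x_i(t)-\xs}\ge\frac{\norm\xs}{\sqrt2}\exp\Big(-\sqrt{\tfrac6{\kappa-1}}\,\Big(1+\frac{3t}{N\delta}\Big)\Big).
\]
\end{proposition}
The proof is given in Appendix~\ref{ap:lower}.

For $\kappa\ge2$, no dimension-free rate can therefore exceed $11/(N\delta\sqrt\kappa)$. If all the delays equal $\delta$, take $w_{ij}=\frac14$ and $T_i=16\delta$. Then $\sigma=\sin^2(\frac\pi{2N})/(16\delta)^2\ge(16N\delta)^{-2}$, and Theorem~\ref{th:robust} with $\gamma=\gamma^\star$ gives $\rho\ge1/(320N\delta\sqrt\kappa)$. So the rate~\eqref{eq:star} is optimal in the worst case, up to a numerical factor.

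\subsection{Heterogeneous Delays}

On the same path, let the messages of agent $N$ have delay $N\delta$, and set $T_N=16N\delta$. For $y\in\R^N$ orthogonal to $1_N$, the Cauchy--Schwarz inequality gives
\[
\norm y^2\le\sum_{i=1}^N(y_i-y_{N-1})^2\le\frac{N^2}2\sum_{i=1}^{N-2}(y_i-y_{i+1})^2+(y_{N-1}-y_N)^2\le(32N\delta)^2\,y\T\cK y .
\]
Hence $\rho\ge1/(640N\delta\sqrt\kappa)$ for $\gamma=\gamma^\star$, so the slow agent costs only a factor of two in the guarantee. In a method whose rounds wait for all the agents, information crosses one edge per time $N\delta$. If that method is zero-respecting, Proposition~\ref{pr:lower} bounds its rate by $11/(N^2\delta\sqrt\kappa)$, which is smaller by a factor of order $N$.

We finally compare with~\cite{even}. There the rate is linear in the algebraic connectivity of a Laplacian whose weight on an edge is of the order of the inverse of the sum of the delays on the adjacent edges. On graphs of bounded degree, take the local weights of Section~\ref{sec:setup} and let $T_i$ be $16$ times the largest delay at agent $i$. That connectivity is then of the order of $\lambda_2(\cC)$, whereas our network factor is $\sqrt\sigma$. If $y$ is a unit eigenvector of $\cK$ for $\sigma$, the Cauchy--Schwarz inequality over the edges yields
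\[
\lambda_2(\cC)\le y\T\cC y\le\norm y_{\cL}\norm y_{\cK}\le\sqrt\sigma .
\]
Our factor is thus never smaller. On a path with equal delays it is larger by a factor of order $N$.

\begin{remark}
As in~\cite{cnmn}, the local differential equations are assumed to be integrated exactly, so we count time and communication but not gradient evaluations. Papers~\cite{even,dadao} also account for computation. Optimality is meant in the worst-case sense of Proposition~\ref{pr:lower}. We do not claim it on every graph, nor for the total number of messages. The numerical constants have not been optimized.\fin
\end{remark}

\section{Conclusions}

We have shown that event-triggered asynchronous communication is compatible with the accelerated rate for strongly convex consensus optimization. A local damper and a backlog variable let each agent offset its own sampling error. As a result, the agents can prescribe their minimum inter-event times, the rate depends on local time scales, and delays and coarse quantization leave it unchanged.

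\appendices
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{th:cont}}\label{ap:cont}

We prove a stability estimate for a perturbed system, which will serve for all the algorithms. Put $\bT:=\diag(T_1,\dots,T_N)\otimes I_d$, $\Theta:=\bT^{-1}$, $\bar T:=\max_iT_i$, and
\[
\tx:=x-\1\xs,\quad \tu:=u-\1\xs,\quad h:=\tx-\tu,\quad g:=\gamma\big(\gF(x)-\gF(\1\xs)\big),\quad D:=\tx\T g+\tfrac14\norm\tx_C^2 .
\]
Given piecewise continuous inputs $a,b$ with values in $\R^{Nd}$ and a bounded measurable $v$, consider
\begin{equation}\label{eq:pert}
\dot\tx=-g-p-C(\tu-a)+K\bT b-2\Theta h-\gamma v,\qquad \dot\tu=\Theta h,\qquad \dot p=K\tx,
\end{equation}
with $\tu(0)=\tx(0)$ and $p(0)=z(0)+\gamma\gF(\1\xs)$. Solutions are locally absolutely continuous, and differential relations hold almost everywhere.

\begin{lemma}\label{le:main}
Let the $f_i$ be convex and let Assumptions~\ref{as:sm} and~\ref{as:net} hold. Let $\mu\in(0,\gamma\beta]$ be such that $D\ge\mu\norm\tx^2$ for all $\tx$. Set $\theta:=\min\{\mu,\sigma/(\gamma\beta)\}$ and $\rho:=\theta/20$. Let $\xi_i$ solve~\eqref{eq:xi} with $\xi_i(0)\ge0$, and suppose that, along a solution of~\eqref{eq:pert},
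\begin{equation}\label{eq:budget}
\norm{a_i(t)}^2+\norm{b_i(t)}^2\le\tfrac{29}{20}\xi_i(t)\qquad\text{for all $i$ and all $t\geq0$}.
\end{equation}
Then $\norm{\tx(t)}$ and all the $\sqrt{\xi_i(t)}$ are at most $M\exp(-\rho t)+2\gamma\norm v_\infty/\rho$.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: elementary bounds.} For all $\zeta,b\in\R^{Nd}$,
\begin{equation}\label{eq:graph}
\norm\zeta_C^2\le\norm\zeta_\Theta^2,\qquad \norm\zeta_C^2\le\bar T\norm\zeta_K^2,\qquad \zeta\T K\bT b\le\norm\zeta_C\norm b_\Theta .
\end{equation}
The first bound follows from $\norm{\zeta_i-\zeta_j}^2\le2\norm{\zeta_i}^2+2\norm{\zeta_j}^2$, $T_{ij}\ge T_i$ and $\sum_jw_{ij}\le\frac12$. The second follows from $T_{ij}\le\bar T$. For the third, write
\[
\zeta\T K\bT b=\sum_{\{i,j\}}\frac{w_{ij}}{T_{ij}^2}(\zeta_i-\zeta_j)\T(T_ib_i-T_jb_j),
\]
where the sum is over the edges. Then apply the Cauchy--Schwarz inequality and
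\[
\sum_{\{i,j\}}\frac{w_{ij}}{T_{ij}^3}\norm{T_ib_i-T_jb_j}^2\le\sum_i\sum_{j\in\NN_i}\frac{2w_{ij}T_i^2}{T_{ij}^3}\norm{b_i}^2\le\norm b_\Theta^2 .
\]

Testing $\cK$ on the $i$-th coordinate vector minus $1_N/N$ gives $\sigma(1-\frac1N)\le\cK_{ii}\le1/(2T_i^2)$ for all $i$, so $\sigma\le\bar T^{-2}$. Moreover $\theta^2\le\mu\sigma/(\gamma\beta)\le\sigma$. Co-coercivity of the gradient of a smooth convex function gives $\norm g^2\le\gamma\beta\,\tx\T g$. Altogether,
\begin{equation}\label{eq:theta}
\theta\le\sqrt\sigma\le1/\bar T,\qquad \theta\norm\tx^2\le D,\qquad \theta\norm g^2/\sigma\le D .
\end{equation}

\emph{Step 2: the Lyapunov function.} By~\eqref{eq:init} and the optimality of $\xs$, we have $\1\T p(0)=0$. Hence $p$ stays in the range of $K$. The vector $q:=K^\dagger p$ satisfies $Kq=p$, $\dot q=\Pi\tx$ and $\sqrt\sigma\norm q\le\norm q_K$. Define
\[
U:=\tfrac12\norm\tx^2+\norm\tu^2+\tfrac12\norm q_K^2,\qquad S:=(\tx+2\tu)\T q,\qquad V:=U+\tfrac\theta8S .
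\]
Since $\norm{\tx+2\tu}^2\le3(\norm\tx^2+2\norm\tu^2)$ and $\theta\norm q\le\norm q_K$, we have $\theta|S|\le\sqrt3\,U$. Therefore
\begin{equation}\label{eq:equiv}
\tfrac34U\le V\le\tfrac54U .
\end{equation}

\emph{Step 3: its derivative.} Let $y:=\tu-a$ and $E:=\norm a_\Theta^2+\norm b_\Theta^2$. The terms $\pm p\T\tx$ cancel in $\dot U$, which leaves
\[
\dot U=-\tx\T g-2\norm h_\Theta^2-\tx\T Cy+\tx\T K\bT b-\gamma\tx\T v .
\]
Because $\tx-y=h+a$, the bounds~\eqref{eq:graph} give
\begin{align*}
-\tx\T Cy&=-\tfrac12\norm\tx_C^2-\tfrac12\norm y_C^2+\tfrac12\norm{h+a}_C^2\le-\tfrac12\norm\tx_C^2-\tfrac12\norm y_C^2+\norm h_\Theta^2+\norm a_\Theta^2,\\
\tx\T K\bT b&\le\tfrac14\norm\tx_C^2+\norm b_\Theta^2 .
\end{align*}
It follows that
\begin{equation}\label{eq:dU}
\dot U\le-D-\tfrac12\norm y_C^2-\norm h_\Theta^2+E-\gamma\tx\T v .
\end{equation}

The damper terms cancel in the derivative of $\tx+2\tu=3\tx-2h$. Thus
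\[
\dot S=-\norm q_K^2-q\T g-q\T Cy+q\T K\bT b+(3\tx-2h)\T\Pi\tx-\gamma q\T v .
\]
The second, third and fourth terms are at most $\norm q_K$ times $\norm g/\sqrt\sigma$, $\bar T^{1/2}\norm y_C$ and $\bar T^{1/2}\norm b_\Theta$, respectively. To each we apply $s\norm q_K\le\frac16\norm q_K^2+\frac32s^2$. The fifth term is at most $4\norm\tx^2+\bar T\norm h_\Theta^2$. Multiplying by $\theta$ and using~\eqref{eq:theta}, we obtain
\begin{equation}\label{eq:dS}
\theta\dot S\le-\tfrac\theta2\norm q_K^2+\tfrac{11}2D+\tfrac32\norm y_C^2+\tfrac32E+\norm h_\Theta^2-\gamma\theta q\T v .
\end{equation}
Let $R:=-\gamma(\tx+\frac\theta8q)\T v$. Adding one eighth of~\eqref{eq:dS} to~\eqref{eq:dU} and dropping $-\frac5{16}\norm y_C^2$ gives
\[
\dot V\le-\tfrac5{16}D-\tfrac\theta{16}\norm q_K^2-\tfrac78\norm h_\Theta^2+\tfrac{19}{16}E+R .
\]
On the other hand, $U\le\frac52\norm\tx^2+2\norm h^2+\frac12\norm q_K^2$, so~\eqref{eq:theta} implies
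\[
\tfrac\theta8U\le\tfrac5{16}D+\tfrac14\norm h_\Theta^2+\tfrac\theta{16}\norm q_K^2 .
\]
By~\eqref{eq:equiv}, $\frac\theta8U\ge\frac\theta{10}V=2\rho V$. We conclude that
\begin{equation}\label{eq:dV}
\dot V\le-2\rho V+\tfrac58\big(2E-\norm h_\Theta^2\big)+R .
\end{equation}

\emph{Step 4: absorbing the errors.} Let $W:=V+\frac58\sum_i\xi_i$. By~\eqref{eq:xi}, \eqref{eq:budget} and~\eqref{eq:dV},
\[
\dot W\le-2\rho V+\frac58\sum_i\Big(\frac{29}{10}-3\Big)\frac{\xi_i}{T_i}+R\le-2\rho W+R,
\]
where the last step uses $2\rho=\theta/10\le1/(10T_i)$. Furthermore,
\[
\norm{\tx+\tfrac\theta8q}^2\le\big(\norm\tx+\tfrac18\norm q_K\big)^2\le\tfrac{65}{64}\cdot2U\le4W,
\]
so $R\le2\gamma\norm v_\infty\sqrt W$. For $c>0$, the function $\omega:=\sqrt{W+c^2}$ then satisfies $\dot\omega\le-\rho\omega+\rho c+\gamma\norm v_\infty$. Integrating and letting $c\to0$ yields
\[
\sqrt{W(t)}\le\sqrt{W(0)}\exp(-\rho t)+\gamma\norm v_\infty/\rho .
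\]
By~\eqref{eq:equiv}, both $\norm\tx^2$ and $\xi_i$ are at most $\frac83W$. Finally, $U(0)\le\frac32\norm{\tx(0)}^2+\norm{p(0)}^2/(2\sigma)$ gives $\frac83W(0)\le M^2$. As $\sqrt{8/3}<2$, the claim follows.
\end{IEEEproof}

Under Assumption~\ref{as:sc} we may take $\mu=\gamma\alpha$, and then $\rho$ is as in~\eqref{eq:rho}. With $p:=z+\gamma\gF(\1\xs)$, system~\eqref{eq:cont} is~\eqref{eq:pert} with $a=b=v=0$. Lemma~\ref{le:main} with $\xi_i(0)=0$ proves Theorem~\ref{th:cont}.

\section{Proof of Theorem~\ref{th:time}}\label{ap:time}

We first bound how fast the error can grow relative to $\xi_i$. The bound is the same for every signal $h_i$.

\begin{lemma}\label{le:ratio}
Let $h_i$ be continuous. Let $e_i=\col(a_i,b_i)$ and $\xi_i$ solve~\eqref{eq:e} and~\eqref{eq:xi} on $[t_0,t]$, with $\xi_i(t_0)>0$. Then $\xi_i$ stays positive, and $r_i:=\norm{e_i}^2/\xi_i$ satisfies
\[
r_i(t)+\tfrac12\le\big(r_i(t_0)+\tfrac12\big)\exp\big(4(t-t_0)/T_i\big).
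\]
\end{lemma}
\begin{IEEEproof}
Positivity follows from $T_i\dot\xi_i\ge-3\xi_i$. By~\eqref{eq:e},
\[
T_i\tfrac{d}{dt}\norm{e_i}^2=2a_i\T b_i+2(a_i+b_i)\T h_i\le\norm{e_i}^2+2\sqrt2\norm{e_i}\norm{h_i}.
\]
With $s:=\norm{e_i}\norm{h_i}/\xi_i$, the quotient rule gives
\[
T_i\dot r_i\le r_i+2\sqrt2\,s+3r_i-s^2\le4r_i+2 .
\]
Gr\"onwall's inequality completes the proof.
\end{IEEEproof}

Now consider~\eqref{eq:flow}--\eqref{eq:jump} with any broadcast instants that do not accumulate in finite time. Between them the vector field is globally Lipschitz, so the solution is unique and global. Define
\begin{equation}\label{eq:p}
p:=z+\gamma\gF(\1\xs)+K\bT b .
\end{equation}
In~\eqref{eq:jump}, the jumps of $z$ and of $K\bT b$ are opposite, so $p$ is continuous. Between jumps, $\dot p=K\hu+K(x-\hu)=K\tx$. Moreover $C\hu=C(\tu-a)$ and $\gamma\gF(x)+z=g+p-K\bT b$. Hence $(\tx,\tu,p)$ solves~\eqref{eq:pert} with $v=0$.

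For the analysis only, let $\xi_i$ solve~\eqref{eq:xi} with some $\xi_i(0)>0$. Since $r_i(t_i^k)=0$ and the gaps are at most $T_i/4$, Lemma~\ref{le:ratio} gives $r_i\le(\exp(1)-1)/2<1$ at all times. Thus~\eqref{eq:budget} holds, and Lemma~\ref{le:main} yields $\norm{\tx(t)}\le M\exp(-\rho t)$. The trajectory does not depend on the $\xi_i(0)$. Letting them tend to zero replaces $M$ by $M_0$.

\section{Proof of Theorem~\ref{th:event}}\label{ap:event}

We build the solution from one event to the next. Between events, $(x,u,z,b)$ obeys a globally Lipschitz equation and $\xi_i$ obeys a linear equation with a continuous input, so there is no finite escape time. A broadcast by an agent $j\ne i$ leaves $e_i$, $h_i$ and $\xi_i$ unchanged. Hence Lemma~\ref{le:ratio} applies on the whole interval between two broadcasts of agent $i$. On that interval $r_i$ goes continuously from $0$ to $1$, so
\[
\tfrac32\le\tfrac12\exp\big(4(t_i^{k+1}-t_i^k)/T_i\big).
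\]
Therefore $t_i^{k+1}-t_i^k\ge\frac{\ln3}4T_i>T_i/4$, which is (i). In particular, every bounded interval contains finitely many events, and the solution is unique and global.

As shown in Appendix~\ref{ap:time}, $(\tx,\tu,p)$ solves~\eqref{eq:pert} with $v=0$. The rule~\eqref{eq:trigger} enforces $\norm{e_i}^2\le\xi_i$ at all times, so Lemma~\ref{le:main} gives (ii). For $\gamma=\gamma^\star$ we have $M\exp(-\rho t_\epsilon)=\epsilon$ by~\eqref{eq:star}. By (i), agent $i$ broadcasts at most $4t_\epsilon/T_i$ times in $(0,t_\epsilon]$. This proves (iii).

\section{Proof of Theorem~\ref{th:robust}}\label{ap:robust}

\emph{(i)} Just before an event of agent $i$ we have $r_i=1$. By~\eqref{eq:quant}, $r_i\le\frac14$ just after it, and $r_i(0)=0$. By Lemma~\ref{le:ratio}, reaching $r_i=1$ again takes time at least $\frac{\ln2}4T_i>T_i/6$. Global existence follows as in Appendix~\ref{ap:event}. Since $T_i/16<T_i/6$, we also have $\tau_i^k<t_i^{k+1}$.

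\emph{(ii)} We add the message in transit back to the error. Let $\bar e_i=\col(\bar a_i,\bar b_i)$ be given by
\[
\bar e_i(t):=e_i(t)+\col\Big(a_i^k,\ b_i^k+\frac{t-t_i^k}{T_i}a_i^k\Big)\qquad\text{for }t\in[t_i^k,\tau_i^k),\ k\ge1,
\]
and by $\bar e_i(t):=e_i(t)$ otherwise. The added term solves~\eqref{eq:e} with $h_i=0$ and cancels the reset at $t_i^k$. Hence $\bar e_i$ solves~\eqref{eq:e} and jumps only at the times $\tau_i^k$. There $\bar a_i$ jumps by $-a_i^k$, and $T_i\bar b_i$ jumps by $-T_ib_i^k-(\tau_i^k-t_i^k)a_i^k$.

The signals $\bar a_i$ and $u_i-\hu_i$ have the same initial value, derivative and jumps, so they coincide. It follows that $T_i\dot{\bar b}_i=x_i-\hu_i$. Define $p$ by~\eqref{eq:p} with $\bar b$ in place of $b$. By~\eqref{eq:djump}, $p$ is continuous. As in Appendix~\ref{ap:time}, $(\tx,\tu,p)$ solves~\eqref{eq:pert} with inputs $\bar a$, $\bar b$ and $v$.

Outside the intervals $[t_i^k,\tau_i^k)$ we have $\norm{\bar e_i}^2\le\xi_i$. On such an interval the ratio $\norm{\bar e_i}^2/\xi_i$ starts from $1$. By Lemma~\ref{le:ratio} it is at most $\frac32\exp(\frac14)-\frac12<\frac{29}{20}$. Thus~\eqref{eq:budget} holds, and Lemma~\ref{le:main} gives (ii).

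\emph{(iii)} The initial values are known to all agents, so no message is needed at time $0$. Fix $i$ and let
\[
n_k:=\Big\lfloor\tfrac12\log_2\frac{\xi_i(t_i^k)}{2d}\Big\rfloor,\qquad k\ge0 .
\]
For $k\ge1$, the vector $\zeta:=e_i((t_i^k)^-)\in\R^{2d}$ has $\norm\zeta^2=\xi_i(t_i^k)$, so $2^{n_k}\le\norm\zeta/\sqrt{2d}<2^{n_k+1}$. Obtain $e_i^k$ by rounding each entry of $\zeta$ to a nearest multiple of $2^{n_k}$. The error is at most $2^{n_k-1}\sqrt{2d}\le\norm\zeta/2$, which is~\eqref{eq:quant}.

The message consists of the integer $n_k-n_{k-1}$ and the $2d$ integer entries of $2^{-n_k}e_i^k$. The absolute values of these entries sum to at most $2^{-n_k}\sqrt{2d}\norm\zeta+d<5d$. We code an integer $m$ with $|m|+2$ bits: a sign, $|m|$ ones and a zero. The length of the $k$-th message is then at most
\[
9d+3+\frac{|\ln\xi_i(t_i^k)-\ln\xi_i(t_i^{k-1})|}{2\ln2}.
\]
The function $\phi:=\ln\xi_i$ has $\dot\phi\ge-3/T_i$, so $|\dot\phi|\le\dot\phi+6/T_i$. Also $\phi(0)=0$, and $\phi\le2\ln M$ by Lemma~\ref{le:main}. The total variation of $\phi$ on $[0,t]$ is therefore at most $6t/T_i+2\ln M$. By (i) there are at most $6t/T_i$ messages in $(0,t]$. Their total length is at most $(54d+18+3/\ln2)\,t/T_i+\log_2M$, and $3/\ln2<5$.

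\section{Proof of Proposition~\ref{pr:sum}}\label{ap:sum}

Strong convexity of the $f_i$ was used only to supply the constant $\mu$ in Lemma~\ref{le:main}. Let
\[
\varphi(\tx):=\sum_i\big[f_i(\xs+\tx_i)-f_i(\xs)-\nabla f_i(\xs)\T\tx_i\big].
\]
This function is convex and nonnegative, vanishes at $0$, and has a $\beta$-Lipschitz gradient. Hence $\gamma\varphi(\tx)\le\tx\T g$ and $\norm{\nabla\varphi}^2\le2\beta\varphi$. The vector $\bar x:=\tx-\Pi\tx$ has equal blocks, so
\[
\tfrac{\bar\alpha}2\norm{\bar x}^2\le\varphi(\bar x)\le\varphi(\tx)+\norm{\nabla\varphi(\tx)}\norm{\Pi\tx}+\tfrac\beta2\norm{\Pi\tx}^2\le2\varphi(\tx)+\beta\norm{\Pi\tx}^2 .
\]
Using $\bar\alpha\le\beta$ and $\lambda_2(\cC)\norm{\Pi\tx}^2\le\norm\tx_C^2$, we get
\[
\norm\tx^2=\norm{\bar x}^2+\norm{\Pi\tx}^2\le\frac4{\gamma\bar\alpha}\,\tx\T g+\frac{12\beta}{\bar\alpha\lambda_2(\cC)}\cdot\frac14\norm\tx_C^2 .
\]
So $D\ge\mu\norm\tx^2$ for $\mu:=\min\{\gamma\bar\alpha/4,\ \bar\alpha\lambda_2(\cC)/(12\beta)\}\le\gamma\beta$, as required.

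\section{Proof of Proposition~\ref{pr:lower}}\label{ap:lower}

Let $\eta\in(0,1)$ solve $\eta+\eta^{-1}-2=6/(\kappa-1)$. Since $2\cosh s-2\ge s^2$, we have $\ln(1/\eta)\le\sqrt{6/(\kappa-1)}$. For $y\in\R^d$ put $y_0:=1$ and
\[
\psi_l(y):=(y_l-y_{l+1})^2\quad(0\le l<d),\qquad \psi_d(y):=(1-\eta)y_d^2 .
\]
The first $n$ agents hold the terms $\psi_l$ with $l$ even, the last $n$ agents hold those with $l$ odd, and the middle agents hold none. Let $f_i(y)$ be $\frac\alpha2\norm y^2$ plus $\frac{\beta-\alpha}4$ times the sum of the terms held by agent $i$. Terms of equal parity involve disjoint coordinates, and their Hessians lie between $0$ and $4I$. So Assumptions~\ref{as:sc} and~\ref{as:sm} hold. With $y_{d+1}:=\eta y_d$, the optimality conditions for~\eqref{eq:problem} read
\[
3\alpha y_l+\tfrac{\beta-\alpha}2(2y_l-y_{l-1}-y_{l+1})=0,\qquad 1\le l\le d .
\]
Hence $\xs=\col(\eta,\eta^2,\dots,\eta^d)$.

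Note that $\nabla f_i(F_m)\subseteq F_m$ unless agent $i$ holds $\psi_m$. We claim that, for $0\le m\le d$, all estimates and all vectors sent at times before $mn\delta$ lie in $F_m$. For $m=0$ there is nothing to prove. Assume the claim for some $m<d$, and let $G$ be the group holding $\psi_m$. By induction on $j\ge1$, an agent at distance at least $j$ from $G$ receives, and hence produces, only vectors in $F_m$ before time $mn\delta+j\delta$. The group holding $\psi_{m+1}$ is at distance $n+1$ from $G$, so it produces only vectors in $F_m$ before time $(m+1)n\delta$. The gradients of all the other agents preserve $F_{m+1}$. Induction over consecutive time windows of length $\delta$ now gives the claim for $m+1$.

Take $m:=\lfloor t/(n\delta)\rfloor+1$. Then $t<mn\delta$ and $d\ge2m$, so $x_i(t)\in F_m$ and
\[
\norm{x_i(t)-\xs}^2\ge\sum_{l=m+1}^d\eta^{2l}=\eta^{2m}\sum_{l=1}^{d-m}\eta^{2l}\ge\tfrac12\eta^{2m}\norm\xs^2 .
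\]
The statement follows from $m\le1+3t/(N\delta)$.

\end{document}
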